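\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fK}{\mathfrak K}
\newcommand{\veps}{\varepsilon}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ra}[1]{\xrightarrow{\rho_{#1}}}
\newcommand{\la}[1]{\xleftarrow{\rho_{#1}}}

\title{Satellite homomorphisms and knot Floer local equivalence}
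\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Pinz\'on-Caicedo conjectured that zero, the identity and reversal are the only homomorphisms of the smooth concordance group induced by satellite operators. We prove this modulo $\veps$-equivalence for every unknotted pattern. If such a pattern $P$ induces a homomorphism, then either its winding number is $0$ and every $P(K)$ is $\veps$-equivalent to the unknot, or its winding number is $\pm1$ and every $P(K)$ is $\veps$-equivalent to $K$. The proof cuts the bordered invariant of the companion into elementary pieces and removes the obstructions on these pieces by a nilpotence argument. It uses a family of knots, built with the L-space satellite formula, whose standard complexes begin with arbitrarily long arrows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A knot $P$ in the solid torus, called a \emph{pattern}, assigns to each knot $K\subset S^3$ its untwisted satellite $P(K)$. This defines a map from the smooth concordance group $\cC$ to itself. It is expected that this map almost never respects the group law.

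\begin{conj}[\cite{HPC}]\label{conj}
If $K\mapsto P(K)$ is a homomorphism of $\cC$, then it is the zero map, the identity, or orientation reversal.
\end{conj}

Write $w$ for the winding number of $P$. Miller \cite{Miller} gave obstructions from Casson--Gordon signatures and showed that a homomorphism must satisfy $\tau(P(K))=|w|\tau(K)$. Lidman, Miller and Pinz\'on-Caicedo \cite{LMP} gave an obstruction from linking numbers in branched covers, which Johanningsmeier, Kim and Miller \cite{JKM} used to settle the case where $w$ is even and not divisible by $8$. Eldridge \cite{Eldridge} treated braided patterns, and more generally squeezed patterns, with $w\ge2$. Chen, Zemke and Zhou \cite{CZZ2} proved the conjecture for L-space patterns.

The winding numbers $0$ and $\pm1$ pose a different problem from the others. Here homomorphisms do exist, and one must identify the map on every knot. In this paper we carry out this identification in knot Floer homology.

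\subsection{Unknotted patterns}

A pattern is \emph{unknotted} if $P(U)$ is the unknot. Examples are the Whitehead and Mazur patterns, the $(p,1)$-cables, and all patterns coming from two-bridge links. An L-space pattern with $P(U)$ slice is also unknotted.

Let $[K]$ denote the class of $K$ in the local equivalence group $\fK$ of Dai, Hom, Stoffregen and Truong \cite{DHST}. We have $[K]=[J]$ exactly when $\veps(K\#-J)=0$, and then $K$ and $J$ are called \emph{$\veps$-equivalent}. The class $[K]$ determines $\tau$, $\veps$ and the infinite family of homomorphisms $\varphi_j$ of \cite{DHST}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $P$ be an unknotted pattern. Suppose that
\[
[P(K\#J)]=[P(K)]+[P(J)]
\]
for all knots $K$ and $J$, as is the case if $P$ induces a homomorphism of $\cC$. Then one of the following holds:
\begin{enumerate}
\item $w=0$, and $[P(K)]=0$ for every knot $K$.
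\item $w=\pm1$, and $[P(K)]=[K]$ for every knot $K$.
\end{enumerate}
\end{thm}

Every pattern acts on the group $\mathcal F\subset\fK$ of knots modulo $\veps$-equivalence \cite{HomConc}, and reversal acts trivially there. So we obtain the exact analogue of Conjecture~\ref{conj} for this group.

\begin{cor}
The only endomorphisms of $\mathcal F$ induced by unknotted patterns are zero and the identity.
\end{cor}

Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj}. Its conclusion is $\veps$-equivalence rather than concordance, and we do not treat patterns for which $P(U)$ is a nontrivial slice knot. The exclusion of $|w|\ge2$ is the easiest part of the proof. The substance of the theorem lies in the cases $w=0$ and $w=\pm1$.

\subsection{Winding number zero}

If $P$ is unknotted and $w=0$, then $P(K)$ has trivial Alexander polynomial, so no topological obstruction can apply. In this case additivity on one cyclic subgroup is enough.

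\begin{thm}\label{thm:zero}
Let $P$ be an unknotted pattern with $w=0$. Suppose there is a knot $K$ with $\tau(K)\ne0$ such that $[P(nK)]=n[P(K)]$ for all $n\in\Z$. Then $[P(J)]=0$ for every knot $J$.
\end{thm}

Thus, if $\veps(P(J))\neq0$ for a single knot $J$, then $P$ is not additive on any subgroup of $\cC$ on which $\tau$ is nonzero. The subgroup of topologically slice knots is one such subgroup.

\subsection{Outline of the proof}

Picture the bordered invariant of $K$ as a curve in the punctured plane, as in \cite{HRW}. The unknot is a horizontal line. Cutting along horizontal lines expresses a curve as a mapping cone built from three kinds of piece: steps, caps and cups. When $P$ is unknotted, each horizontal line contributes exactly one copy of the ground ring to the complex of $P(K)$. A local map into this complex can then be built one piece at a time. This decomposition is analogous to the zigzag complexes of \cite{CZZ1} and \cite[Section 5]{CZZ2}, but it needs no L-space hypothesis.

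The identity $\tau(P(K))=|w|\tau(K)$ forces the obstruction on a step to have tensor square zero. This bounds the classes $[P(nK)]$ in terms of $2[P(K)]$, and additivity in the totally ordered group $\fK$ then kills the obstruction. For $w=1$ the argument needs companions that are very small in $\fK$ but have $\tau\neq0$. We construct them from the formula of \cite{CZZ2}.

\subsection{Organization}

Section~\ref{sec:background} recalls local equivalence. Section~\ref{sec:functor} describes a satellite operator as a functor, and Section~\ref{sec:cut} sets up the decomposition. Section~\ref{sec:long} constructs the small companions. Section~\ref{sec:ghost} contains the nilpotence argument and treats $|w|\ne1$. Section~\ref{sec:one} treats $|w|=1$.

\section{Background on knot Floer homology}\label{sec:background}

\subsection{Complexes}

Let $\F=\Z/2$ and $R=\F[W,Z]/(WZ)$, with Alexander grading $A(W)=-1$, $A(Z)=1$. A \emph{module} is an Alexander-graded $R$-module with a differential of degree $0$. A \emph{complex} is a module that is free and finitely generated. Maps preserve the Alexander grading. We do not require them to respect the Maslov grading.

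We write $R\{k\}$ for the complex with one generator in degree $k$, and $x^*$ for the coefficient functional of a basis element $x$. The group of homotopy classes of chain maps from $Y$ to $X$ is $[Y,X]$. A chain map $X\to X'$ is a \emph{weak equivalence} if $[Y,X]\to[Y,X']$ is bijective for every complex $Y$. Let $H_Z(X)$ and $H_W(X)$ be the degree $0$ parts of the homology of $Z^{-1}X$ and $W^{-1}X$.

Let $C(K)$ be a reduced model of the knot Floer complex of $K$ over $R$. It is symmetric under exchanging $W$ and $Z$ and negating $A$, and it does not depend on the orientation of $K$. We therefore assume $w\ge0$ from now on. The module $H_*(C(K)/W)$ modulo torsion is free of rank one over $\F[Z]$. An element of $C(K)$ representing its generator is a \emph{$Z$-tower generator}, and it has degree $\tau(K)$. Likewise, $W$-tower generators have degree $-\tau(K)$.

\subsection{Local equivalence}

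We use the following results from \cite{DHST}. A \emph{local map} between knot-like complexes is a chain map, homogeneous for both Maslov gradings, which takes a $Z$-tower generator to a $Z$-tower generator. We shift the Alexander grading of its source so that it has degree $0$. One writes $[Y]\le[Y']$ if there is a local map $Y\to Y'$. This makes the set $\fK$ of classes into a totally ordered abelian group under tensor product, and $K\mapsto[K]$ is a homomorphism $\cC\to\fK$.

The complex $C(K)$ splits as the sum of a \emph{standard complex} $C(b_1,\dots,b_m)$, with $m$ even, and a complex on which $H_Z$ and $H_W$ vanish. The standard complex has generators $x_0,\dots,x_m$. There is an arrow between $x_{i-1}$ and $x_i$, weighted by $W^{|b_i|}$ for odd $i$ and by $Z^{|b_i|}$ for even $i$. It points to $x_{i-1}$ if $b_i>0$ and to $x_i$ if $b_i<0$. The elements $x_0$ and $x_m$ are $Z$- and $W$-tower generators, and $\veps(K)$ is the sign of $b_1=b_1(K)$. The order on $\fK$ is lexicographic in the $b_i$, padded with zeros, for the order
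\[
-1<-2<-3<\cdots<0<\cdots<3<2<1 .
\]

Suppose a chain map $Y\to Y'$ of knot-like complexes is an isomorphism on $H_Z$. Then the $Z$-tower generators of $Y$ have degree at least that of the $Z$-tower generators of $Y'$. If the degrees are equal, a homogeneous component of the map is local, so $[Y]\le[Y']$. We use this without further comment.

The next three lemmas are known. We include their short proofs.

\begin{lem}[see {\cite[Proposition 2.8]{HLP}}]\label{lem:extend}
In the standard complex of a knot, suppose there is an arrow from $x$ to $x'$ weighted by $W^1$. If $x$ is the target of a $Z$-arrow, then so is $x'$. The same holds with $W$ and $Z$ exchanged. In particular, $b_1=1$ implies $b_2<0$.
\end{lem}

\begin{proof}
Lift the basis to the complex over $\F[W,Z]$, and write $\partial=\partial_0+W\partial_1+\cdots$ with $\partial_i$ linear over $\F[Z]$. Then $\partial_1$ commutes with $\partial_0$, so it preserves the $\partial_0$-cycles that represent torsion classes. In the standard complex these are spanned by the targets of $Z$-arrows. Finally, $\partial_1x\equiv x'$ modulo $Z$.
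\end{proof}

\begin{lem}[see \cite{HomConc,Truong}]\label{lem:ultra}
Set $|b_1(K)|=\infty$ if $[K]=0$. Then $|b_1(K\#J)|\ge\min(|b_1(K)|,|b_1(J)|)$.
\end{lem}

\begin{proof}
We have $b_1(K)\notin\{-1,\dots,-(p-1)\}$ exactly when $C(K)$ has a $Z$-tower generator $x$ with $\partial x\in W^pC(K)$. This property is preserved by tensor products. Apply it to $K,J$ and to their mirrors.
\end{proof}

\begin{lem}[see {\cite[Proposition 5.4]{Miller}}]\label{lem:tau}
If $[P(nK)]=n[P(K)]$ for all $n\in\Z$, then $\tau(P(nK))=w\tau(nK)$ for all $n$.
\end{lem}

\begin{proof}
The pattern $P$ is cobordant in the solid torus to the $(w,1)$-cable pattern. By Hom's cabling formula \cite{HomCable}, the difference $\tau(P(J))-w\tau(J)$ is therefore bounded independently of $J$. For $J=nK$ it is linear in $n$.
\end{proof}

\section{Satellite operators as functors}\label{sec:functor}

\subsection{Type $D$ structures in the plane}

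We use the torus algebra of \cite{LOT}, with idempotents $\iota_0,\iota_1$ and relations $\rho_2\rho_1=\rho_3\rho_2=0$. Set
\[
\deg\rho_1=(-\tfrac12,-\tfrac12),\qquad \deg\rho_2=(-\tfrac12,\tfrac12),\qquad \deg\rho_3=(\tfrac12,\tfrac12).
\]
We consider type $D$ structures whose $\iota_0$-generators have degrees in $\Z^2$ and whose $\iota_1$-generators have degrees in $(\Z+\frac12)^2$, such that an arrow $n\xrightarrow{\rho}n'$ has $\deg n'=\deg n+\deg\rho$. The two coordinates are the \emph{position} and the \emph{height}. Integer positions are \emph{columns}, and half-integer positions are \emph{gaps}.

Let $\cD$ be the category of such structures with bounded height and finitely many generators in each position. Along a directed path with $k$ non-idempotent arrows, height minus position increases by at least $(k-1)/2$. Long directed paths therefore move far to the left, and the box tensor products used below are finite sums.

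By \cite[Theorems 11.26 and A.11]{LOT}, the Seifert-framed complement of $K$ has a model of $\CFD$ whose $\iota_0$-part is $C(K)/(W,Z)$. Choose simplified bases $\{\eta_i\}$ of $C(K)/Z$ and $\{\xi_i\}$ of $C(K)/W$. Arrows $\eta\to W^a\eta'$ and $\xi\to Z^b\xi'$ give chains
\[
\eta\ra3\lambda_1\ra{23}\cdots\ra{23}\lambda_a\ra2\eta',\qquad
\xi\ra1\kappa_1\la{23}\cdots\la{23}\kappa_b\la{123}\xi'.
\]
The tower generators $\xi_0$ and $\eta_0$ are joined by the \emph{unstable chain}. With $\tau=\tau(K)$, it is
\[
\begin{array}{ll}
\xi_0\ra1\gamma_1\la{23}\cdots\la{23}\gamma_{2\tau}\la3\eta_0&\text{if }\tau>0,\\[2pt]
\xi_0\ra{12}\eta_0&\text{if }\tau=0,\\[2pt]
\xi_0\ra{123}\gamma_1\ra{23}\cdots\ra{23}\gamma_{-2\tau}\ra2\eta_0&\text{if }\tau<0.
\end{array}
\]
Let $N_K\in\cD$ be the periodic lift of this model. It has a copy of $C(K)/(W,Z)$ in every column, with height given by $A$. The $W$-arrows of a column give chains in the gap to its right, and the $Z$-arrows give chains in the gap to its left. The unstable chains join $\xi_0$ in column $c$ to $\eta_0$ in column $c-1$. The standard complex gives a direct summand $\Gamma_K$ of $N_K$, with $\xi_0=x_0$ and $\eta_0=x_m$.

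For the unknot we obtain the case $h=0$ of the horizontal line
\[
O_h\colon\quad\cdots\la{12}o_{c-1}\la{12}o_c\la{12}\cdots,\qquad\deg o_c=(c,h).
\]

Let $\mathcal H$ be the differential right module with generators $\bx$ in $\iota_0$ and $\ba,\bb$ in $\iota_1$, and with
\[
\partial\ba=\bb,\qquad\bx\rho_3=\bb,\qquad\ba\rho_2=\bx,\qquad\ba\rho_{23}=\bb .
\]
This is the type $A$ module of the solid torus used for meridional filling \cite[Section 11.4]{LOT}. For $N\in\cD$ and a gap $g$, the generators of $N$ in positions $g-\frac12$ and $g$ span a summand of $\mathcal H\boxtimes N$. We denote its homology by $h_g(N)$.

\subsection{The functor}

\begin{prop}\label{prop:functor}
For each pattern $P$ with winding number $w\ge0$, there is a functor $\Phi$ from $\cD$ to finitely generated modules, defined up to homotopy on morphisms and preserving sums and mapping cones, with the following properties.
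\begin{enumerate}
\item Raising the heights of $N$ by $1$ raises the grading of $\Phi(N)$ by $w$.
\item There are natural isomorphisms $H_Z(\Phi N)\cong h_{-1/2}(N)$ and $H_W(\Phi N)\cong h_{w-1/2}(N)$.
\item For every knot $K$ there is a weak equivalence $C(P(K))\to\Phi(N_K)$.
\end{enumerate}
\end{prop}

The proof recovers $C(J)$ from $\CFD$ by tensoring with an explicit bimodule. Other ways of passing between these two invariants appear in \cite{KWZ,CH,GK}.

\begin{proof}
Let $M$ have generators $\bx,\ba,\bb$ over $R/Z$, generators $\bx',\ba',\bb'$ over $R/W$, and generators $\bar\bx,\bar\ba,\bar\bb$ over $\F=R/(W,Z)$. Its nonzero differentials and actions are
\begin{gather*}
\partial\ba=\bb,\qquad\partial\ba'=Z\bb'+\bar\ba,\qquad\partial\bx'=\bar\bx,\qquad\partial\bb'=\bar\bb,\\
\bx\rho_3=\bb,\qquad\ba\rho_2=W\bx,\qquad\ba\rho_{23}=W\bb,\\
\bx'\rho_3=\bb',\quad\ba'\rho_2=\bx',\quad\ba'\rho_{23}=\bb',\qquad
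\bar\bx\rho_3=\bar\bb,\quad\bar\ba\rho_2=\bar\bx,\quad\bar\ba\rho_{23}=\bar\bb,\\
\bx\rho_1=\bar\ba,\qquad\bx\rho_{12}=\bar\bx,\qquad\bx\rho_{123}=\bar\bb.
\end{gather*}
This is a differential bimodule over $R$ and the torus algebra. Grade it by $\deg\bx=(0,0)$, $\deg Z=-\deg W=(0,1)$ and $\deg(m\rho)=\deg m-\deg\rho$, with $\partial$ of degree $0$.

Let $N$ be the above model of $\CFD$ for a knot $J$. We first construct a weak equivalence $C(J)\to M\boxtimes N$. Write $M_W$, $M_Z$ and $\bar M$ for the plain, primed and barred parts of $M$. Then $M\boxtimes N$ is the cone of a map
\[
(M_W\boxtimes N)\oplus(M_Z\boxtimes N)\to\bar M\boxtimes N .
\]
Define $j_W\colon C(J)/Z\to M_W\boxtimes N$ by
\[
j_W(\eta)=\bx\otimes\eta+\sum_iW^{i-1}\ba\otimes\lambda_i ,
\]
where $\eta\ra3\lambda_1\ra{23}\lambda_2\ra{23}\cdots$ is the possibly empty chain that starts at $\eta$ in this way. Define $j_Z\colon C(J)/W\to M_Z\boxtimes N$ as follows. For a $Z$-arrow from $\xi$ to $\xi'$, put $j_Z(\xi)=\sum_iZ^{i-1}\ba'\otimes\kappa_i$ and $j_Z(\xi')=\bb'\otimes\kappa_b$. According as $\tau(J)$ is positive, zero or negative, let $j_Z(\xi_0)$ be
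\[
\sum_iZ^{i-1}\ba'\otimes\gamma_i+Z^{2\tau(J)}\bx'\otimes\eta_0,\qquad\bx'\otimes\eta_0,\qquad\text{or}\qquad\bb'\otimes\gamma_1 .
\]
Checking one chain at a time shows that $j_W$ and $j_Z$ are chain maps and are quasi-isomorphisms modulo $W$ and $Z$ respectively. They are therefore homotopy equivalences. The reduction of $j_Z$ modulo $Z$ agrees with the map given by the last line of actions. Now $C(J)$ is the kernel of the surjection $C(J)/Z\oplus C(J)/W\to C(J)/(W,Z)$. Hence $j_W+j_Z$ is a weak equivalence.

Let $X$ be the exterior of $P$ in the solid torus, and let $B$ be a bounded model of its $DA$ bimodule. The graded pairing theorem \cite{LOTBimod} identifies $B\boxtimes\CFD(S^3\setminus K)$ with $\CFD(S^3\setminus P(K))$. The spin$^c$ component of the grading of $B$ takes values in an affine space over $H_1(X)=\Z\lambda_K\oplus\Z\mu_P$. Since $\mu_K=w\mu_P$ and $\lambda_P=w\lambda_K$, an input degree $(c,h)$ contributes $c\lambda_K+wh\mu_P$, and an output degree $(c,h)$ contributes $wc\lambda_K+h\mu_P$. We define $\Phi(N)$ to be the summand of $M\boxtimes B\boxtimes N$ in one fixed $\lambda_K$-degree, graded by the $\mu_P$-degree. It is finitely generated, it preserves sums and cones, and it satisfies (1).

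Inverting $W$ in $M$ leaves a copy of $\mathcal H$ for each power of $W$. The same holds for $Z$, with the output position shifted by one. Filling $X$ along $\mu_P$ gives back the solid torus, so $\mathcal H\boxtimes B\simeq\mathcal H$ up to a shift of position. Thus $H_Z(\Phi N)\cong h_g(N)$ and $H_W(\Phi N)\cong h_{g+w}(N)$ for some fixed $g$. We choose the $\lambda_K$-degree so that $g=-\frac12$. This gives (2).

We have $\Phi(N_K)\cong M\boxtimes B\boxtimes\CFD(S^3\setminus K)$, so (3) holds up to a grading shift. Normalize the grading of $B$ so that there is no shift for $K=U$. Count generators modulo $2$, weighted by $t$ to the power of their height. For $\CFD(S^3\setminus K)$ the count is $\Delta_K(t)$ in $\iota_0$. It is $0$ in $\iota_1$, because multiplying it by $t^{1/2}+t^{-1/2}$ counts the ends of all the chains, which is $2\Delta_K$. So the $\iota_0$-count for $B\boxtimes\CFD(S^3\setminus K)$ is $\Delta_{P(U)}(t)\Delta_K(t^w)=\Delta_{P(K)}(t)$. This polynomial is nonzero modulo $2$, so there is no shift for any $K$.
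\end{proof}

\begin{rem}\label{rem:parity}
Bordered modules and bimodules also have relative $\Z/2$-gradings, compatible with pairing \cite{Petkova,HLW}. Arrows labeled $\rho_1$ or $\rho_3$ change this parity, while arrows labeled $\rho_2,\rho_{12},\rho_{23},\rho_{123}$ preserve it. The bimodule $M$ is $\Z/2$-graded, with $\ba,\ba',\bar\bx,\bar\bb$ odd. So $\Phi$ respects parity, and the weak equivalences in (3) are homogeneous for the Maslov grading modulo $2$. We need this only in Proposition~\ref{prop:caps}.
\end{rem}

\section{Cutting along horizontal lines}\label{sec:cut}

From now on, except in Section~\ref{sec:long}, $P$ is an unknotted pattern. By Proposition~\ref{prop:functor} there is a weak equivalence $R\{wh\}\to\Phi(O_h)$. It is unique up to homotopy, and we use it to identify $[Y,\Phi O_h]$ with $[Y,R\{wh\}]$.

\subsection{Paths and crossings}

We call $\Gamma\in\cD$ a \emph{path} if its graph is a line and it has the following local form. Each column generator has one arrow on its left (outgoing $\rho_1,\rho_{12},\rho_{123}$) and one on its right (outgoing $\rho_3$, or incoming $\rho_2,\rho_{12}$). Each gap generator has one arrow below it (incoming $\rho_3,\rho_{23},\rho_{123}$) and one above it (incoming $\rho_1$, or outgoing $\rho_2,\rho_{23}$). Both $\Gamma_K$ and $O_h$ are paths.

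A \emph{run} is a maximal chain of gap generators joined by $\rho_{23}$. It is \emph{ascending} if it is attached by $\rho_3$ below and $\rho_1$ above. It is \emph{descending} if it is attached by $\rho_{123}$ below and $\rho_2$ above. A \emph{passage} of a gap $g$ is an ascending or descending run in $g$, or a $\rho_{12}$-arrow across $g$. Directly from the definition of $\mathcal H$, each passage contributes one dimension to $h_g(\Gamma)$, and the other runs contribute nothing.

The path $\Gamma_K$ has exactly one passage of each gap, namely the unstable chain. So the inclusion $\Gamma_K\to N_K$ and the projection back are isomorphisms on every $h_g$. We use them to pass between $\Phi(\Gamma_K)$ and $C(P(K))$.

A \emph{crossing} at height $h$ is a subpath of one of the forms
\begin{equation}\label{eq:crossing}
p\ra{23}q,\qquad p\la1x\ra3q,\qquad p\ra2x\ra{123}q .
\end{equation}
Here $p$ and $q$ have heights $h-\frac12$ and $h+\frac12$, and lie in gaps $g$ and $g'$ with $g'=g$, $g+1$ or $g-1$ respectively. We call the last two forms a \emph{source} and a \emph{sink}. To \emph{cut} at the crossing, delete its interior and attach horizontal tails
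\[
p\la1u_{g+1/2}\la{12}u_{g+3/2}\la{12}\cdots,\qquad
\cdots\la{12}l_{g'-3/2}\la{12}l_{g'-1/2}\ra3q .
\]
This creates an \emph{upper end} at $p$ and a \emph{lower end} at $q$. Each end has an \emph{end map} to $O_h$. For the upper end it is $u_c\mapsto o_c$ and $p\mapsto\rho_2o_{g-1/2}$. For the lower end it is $l_c\mapsto o_c$. All other generators go to zero.

\begin{lem}\label{lem:cut}
If finitely many cuts, at heights $h_c$, divide a path $\Gamma$ into pieces $\Pi_i$, then
\[
\Gamma\simeq\Cone\Big(\bigoplus_i\Pi_i\to\bigoplus_cO_{h_c}\Big),
\]
where the map is the sum of the end maps.
\end{lem}

\begin{proof}
At each cut, cancel the arrows $u_c\to o_c$ and $l_c\to o_c$. If $g'=g$, each column is covered by exactly one tail, and the only new arrow is $p\to q$, labeled $\rho_2\rho_3$. If $g'=g+1$, both tails cover column $g+\frac12$, and $u_{g+1/2}+l_{g+1/2}$ survives as the source $x$. If $g'=g-1$, neither tail covers column $g-\frac12$, and $o_{g-1/2}$ survives as the sink $x$.
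\end{proof}

Each cut therefore comes with maps $e\colon\Gamma\to O_h$ and $f\colon O_h\to\Gamma$. The first is the projection to either adjacent piece followed by its end map, and the second is the inclusion into the cone. For a complex $Y$ we obtain an exact sequence
\begin{equation}\label{eq:MV}
[Y,\Phi\Gamma]\to\bigoplus_i[Y,\Phi\Pi_i]\to\bigoplus_c[Y,R\{wh_c\}]\xrightarrow{\ f\ }[Y,\Phi\Gamma].
\end{equation}
The \emph{value} of a map $Y\to\Phi(\Gamma)$ at a cut, or of a map $Y\to\Phi(\Pi_i)$ at an end, is the resulting class in $[Y,R\{wh\}]$. By \eqref{eq:MV}, maps into the pieces whose values agree at every cut can be glued to a map into $\Phi(\Gamma)$ with those values.

\begin{lem}\label{lem:local}
Suppose $\Gamma$ has exactly one passage of the gap $g$, that this passage is a run, and that we cut at a crossing whose $p$ or $q$ belongs to the run. If the run is ascending, then $e$ is an isomorphism on $h_g$. If it is descending, then $f$ is an isomorphism on $h_g$.
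\end{lem}

\begin{proof}
Make only this cut. In the ascending case each half has one passage of $g$, and the formulas show that each end map is an isomorphism on $h_g$. In the descending case neither half has a passage of $g$. Now apply Lemma~\ref{lem:cut}.
\end{proof}

\subsection{Elementary pieces}

A \emph{step} $S_g$ consists of a single generator in the gap $g$, with a lower and an upper end. A \emph{cap} and a \emph{cup} at height $h$ are the pieces
\[
\kappa\la1x\la2\lambda\qquad\text{and}\qquad\kappa\la{123}x\ra3\lambda ,
\]
where $x$ is at $(0,h)$, $\kappa$ is in gap $-\frac12$, and $\lambda$ is in gap $\frac12$. The cap has two lower ends, at height $h-1$. The cup has two upper ends, at height $h+1$.

A pair of classes is \emph{admissible} for one of these pieces $\Pi$ if it is the pair of values of some map $Y\to\Phi(\Pi)$. We list values in the order (lower, upper) for steps and (left, right) for caps and cups. By Proposition~\ref{prop:functor}(1), we may translate pieces vertically and shift gradings accordingly. Admissible pairs are then closed under sums, precomposition, and tensor product with a chain map $Y'\to R\{wk\}$.

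\subsection{A finite model}

Define a path $\widehat\Gamma_K$ as follows. Keep column $0$ of $\Gamma_K$ together with the chains of its $W$- and $Z$-arrows. Replace the two unstable chains by ascending runs
\[
x_0\ra1c_1\la{23}\cdots\la{23}c_n,\qquad x_m\ra3c_1'\ra{23}\cdots\ra{23}c_n',
\]
where $n>2|\tau(K)|+1$. Finish with a lower end at $c_n$ and an upper end at $c_n'$.

\begin{lem}\label{lem:hat}
There is a morphism $\widehat\Gamma_K\to\Gamma_K$ that is an isomorphism on $h_{-1/2}$ and on $h_{1/2}$.
\end{lem}

\begin{proof}
Use the identity on the part that was kept. If $\tau=\tau(K)\ge0$, send $c_i$ and $c_i'$, for $i\le2\tau$, to the generators of the unstable chains with the same degrees, and send $c_{2\tau+1}$ to $\rho_2\eta_0$, with $\eta_0$ in column $-1$. If $\tau<0$, send $c_1$ to $\rho_{23}\gamma_1$. Send everything else to zero. The relations $\rho_2\rho_1=\rho_3\rho_2=0$ show that this is a morphism.

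The groups $h_{-1/2}$ and $h_{1/2}$ of $\widehat\Gamma_K$ are generated by $\bx\otimes l_{-1}+\sum\ba\otimes c_i$ and $\bx\otimes x_m+\sum\ba\otimes c_i'$. The first goes to $\bx\otimes\eta_0+\sum\ba\otimes\gamma_i$ if $\tau\ge0$, and to $\bb\otimes\gamma_1$ if $\tau<0$. The second goes to the analogous cycle in gap $\frac12$ if $\tau>0$, and to $\bx\otimes x_m$ if $\tau\le0$. All of these are generators.
\end{proof}

\section{Knots with a long first arrow}\label{sec:long}

This section uses the notation and results of \cite{CZZ2}. For odd $q\ge3$, let $Q=P_{q+2,q}$ be the two-bridge pattern of \cite[Section 8.3]{CZZ2}. For $q=3$ it is the Mazur pattern. It is an unknotted L-space pattern of winding number $1$. Its $H$-function has $R_{1/2}=q/2$, which means that $H(\frac12,r)=0$ exactly when $r\ge q/2$.

\begin{prop}\label{prop:long}
The $2$-twisted satellite $J_q=Q(T_{2,3},2)$ has $\tau(J_q)=1$ and $b_1(J_q)\ge(q+1)/2$.
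\end{prop}

\begin{proof}
Theorems 1.2 and 1.4 of \cite{CZZ2} give $\tau(J_q)=1$ and $\veps(J_q)\ne-1$. Hence $b_1(J_q)>0$.

By \cite[Sections 5.1 and 6]{CZZ2}, there is an $R$-linear quasi-isomorphism $i$ from $C(J_q)$ to a hypercube $\mathbb X^\ddagger$ with no diagonal maps. Its summands are the homologies over $R$ of staircases $\cC_t$ and $\mathcal S$. Since $Q$ is unknotted, $\mathcal S=R$. Write the complex of $T_{2,3}$ as $\partial y_1=Wy_0+Zy_2$, and let $y'$ be the generator of its surgery module in idempotent $1$. Consider the summands
\[
F=y_0|\mathcal F_{-1/2,0}\cong R,\qquad G=y'|\mathcal J_{3/2,0}\cong\cC_{1/2}.
\]
From the descriptions of $f^{\pm K}$ and $f^{\pm\mu}$ in \cite[Section 5.1]{CZZ2}, the components of the differential that enter them are as follows.
\begin{itemize}
\item Into $F$: the map $L_\sigma$ from $y_0|\mathcal E_{-1/2,0}\cong\cC_{-1/2}$, and $L_\tau$ from $y_0|\mathcal E_{1/2,0}\cong\cC_{1/2}$.
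\item Into $G$: the identity from $y_0|\mathcal E_{1/2,0}$, and $L_W$ from $y_2|\mathcal E_{1/2,1}\cong\cC_{3/2}$.
\end{itemize}
Define $\psi\colon\mathbb X^\ddagger\to R$ to be the identity on $F$, the map $L_\tau$ on $G$, and zero on the other summands. In $\psi\partial$ the two terms from $y_0|\mathcal E_{1/2,0}$ cancel. What remains is $L_\sigma$ on $\cC_{-1/2}$ and $L_\tau L_W=L_\tau$ on $\cC_{3/2}$.

We compute these from the grading shifts in \cite[Section 4.1]{CZZ2} and the symmetry of $H$. On a generator of $\cC_{3/2}$ with second Alexander grading $r$, the map $L_\tau$ takes the value
\[
W^{H(3/2,r)+1}Z^{H(-3/2,-r)} .
\]
This is zero in $R$, as $H(-\frac32,\cdot)\ge2$. On a generator of $\cC_{-1/2}$, the map $L_\sigma$ takes the value
\[
W^{H(-1/2,r)}Z^{H(1/2,-r)} .
\]
Since $H(-\frac12,\cdot)\ge1$, this is zero unless $-r\ge q/2$, and in that case it equals $W^{1/2-r}$. Hence the image of $\psi\partial$ lies in $W^{(q+1)/2}R$.

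The generators of $y_0|\mathcal F_{-1/2,0}$ and $y_2|\mathcal F_{-1/2,1}$ have the same boundary, so their sum is a cycle on which $\psi$ equals $1$. Thus $\psi i$ induces a chain map $C(J_q)/W\to\F[Z]$ that is onto in homology. It follows that $\psi i(x_0)\equiv1$ modulo $W$. Finally, $\psi i(\partial x_1)\equiv W^{b_1}\psi i(x_0)$ modulo $Z$, so $b_1\ge(q+1)/2$.
\end{proof}

\begin{cor}\label{cor:small}
For arbitrarily large $p$ there is a knot $E$ with $\tau(E)=1$ and $b_1(E)=b_1(3E)=-p$.
\end{cor}

\begin{proof}
Choose $J,J'$ from Proposition~\ref{prop:long} with $b_1(J')>b_1(J)=p$, and let $E=J'\#J'\#-J$. Lemma~\ref{lem:ultra} gives $|b_1(2J')|>p$. So $[E]<0$, and the same lemma gives $|b_1(E)|=p$. It also gives $|b_1(3E)|\ge p$. Since $[3E]\le[E]$, we have $b_1(3E)=-p$.
\end{proof}

\section{Ghosts, and winding numbers other than one}\label{sec:ghost}

\subsection{Ghosts}

\begin{define}
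A chain map $\gamma\colon Y\to R\{k\}$ is \emph{null mod $W$} if its reduction modulo $W$ is null-homotopic, and similarly for $Z$. It is a \emph{ghost} if it is null mod $W$ and null mod $Z$.
\end{define}

\begin{lem}\label{lem:square}
If $\gamma$ is a ghost, then $\gamma\otimes\gamma$ is null-homotopic.
\end{lem}

\begin{proof}
In the dual complex of $Y$, the cycle $\gamma$ is homologous both to a cycle $W\gamma_1$ and to a cycle $Z\gamma_2$. So $\gamma\otimes\gamma$ is homologous to $WZ\,\gamma_1\otimes\gamma_2=0$.
\end{proof}

The next lemma extends a map across arbitrarily many steps at the cost of one tensor square.

\begin{lem}\label{lem:propagate}
Let $w=0$ and $t=1$, or let $w=1$ and $t\in\{W,Z\}$. Suppose $\phi_0,\phi_1$ are the values, in either order, of a map $Y\to\Phi(S_g)$, and that $\gamma=\phi_1+t\phi_0$ is a ghost. Put
\[
\theta_{2j}=t^{2j}\phi_0\otimes\phi_0,\qquad\theta_{2j+1}=t^{2j}\phi_1\otimes\phi_0 .
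\]
Then for each $k\ge0$, the classes $\theta_k,\theta_{k+1}$ are the values, in the same order, of a map from $Y\otimes Y$ to $\Phi$ of a translate of $S_g$.
\end{lem}

\begin{proof}
The pair $(\theta_0,\theta_1)=(\phi_0,\phi_1)\otimes\phi_0$ is realized. So is
\[
t(\theta_0,\theta_1)+\gamma\otimes(\phi_0,\phi_1)=(\theta_1,\ \theta_2+\gamma\otimes\gamma).
\]
By Lemma~\ref{lem:square} this is $(\theta_1,\theta_2)$. Now multiply by powers of $t^2$.
\end{proof}

Ghosts arise from the equality of Lemma~\ref{lem:tau}.

\begin{lem}\label{lem:ghosts}
Let $J$ be a knot with $\tau(J)<0$ and $\tau(P(J))=w\tau(J)$. Let $(\alpha,\beta)$ be admissible for $S_g$.
\begin{enumerate}
\item Suppose $w=0$ and $\tau(J)\le-2$. If $g=-\frac12$, then $\alpha+\beta$ is a ghost.
\item Suppose $w\ge1$ and $b_1(J)\ge2$.
\begin{enumerate}
\item If $g=-\frac12$, then $\alpha+Z^w\beta$ is null mod $W$.
\item If $g=\frac12$, then $\beta$ is null mod $W$.
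\item If $g=w-\frac12$, then $\beta+W^w\alpha$ is null mod $Z$.
\item If $g=w-\frac32$, then $\alpha$ is null mod $Z$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Write $\tau=\tau(J)$ and $C=C(P(J))$. Let
\[
\pi_Z\colon C/W\to\F[Z]\{w\tau\},\qquad\pi_W\colon C/Z\to\F[W]\{-w\tau\}
\]
be the projections to the towers. Cut a translate of $S_g$ out of $\Gamma_J$. Its two cuts give maps $f_-,f_+$ from shifts of $R$ to $C$, and \eqref{eq:MV} gives
\[
f_-\alpha+f_+\beta\simeq0 .
\]
We compose this relation with $\pi_Z$ or $\pi_W$. The unstable chains of $\Gamma_J$ are descending runs. By Lemma~\ref{lem:local} and Proposition~\ref{prop:functor}(2), a cut on the run in gap $-\frac12$ has $\pi_Zf\ne0$, and a cut on the run in gap $w-\frac12$ has $\pi_Wf\neq0$. The grading then determines these compositions.

For (1), use a step in the interior of the run in gap $-\frac12$. All four compositions equal $1$.

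For (2), note that $x_0$ and $x_m$ are sinks of $\Gamma_J$, at heights $\tau$ and $-\tau$. In (a), use the step just above $x_0$ in column $0$. Then $\pi_Zf_-=1$ and $\pi_Zf_+=Z^w$. In (b), use the step just below this sink. Then $\pi_Zf_+=1$, and $\pi_Zf_-=0$ by the grading. In (c) and (d), use the steps just below and just above $x_m$ in column $w-1$. In (c) we get $\pi_Wf_+=1$ and $\pi_Wf_-=W^w$. In (d) we get $\pi_Wf_-=1$ and $\pi_Wf_+=0$.
\end{proof}

\subsection{Winding number zero}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Replace $K$ by a multiple with $\tau(K)\ge2$. By Lemma~\ref{lem:tau}, $\tau(P(nK))=0$ for all $n$. Let $Y=C(P(K))$. Cut a step out of the interior of the ascending run of $\Gamma_K$ in gap $-\frac12$. This gives an admissible pair $\alpha,\beta\colon Y\to R$. By Lemma~\ref{lem:local}, $\alpha$ is an isomorphism on $H_Z$, so $[Y]\le0$. By Lemma~\ref{lem:ghosts}(1) with $J=-K$, the sum $\alpha+\beta$ is a ghost.

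Now let $J$ be any knot. Let $L$ be the path consisting of a run $c_n\ra{23}\cdots\ra{23}c_1\ra{23}c_0$ in gap $-\frac12$, with a lower end at $c_n$ and an upper end at $c_0$. Killing $c_0$ and its tail defines a morphism $L\to\widehat\Gamma_J$ that is an isomorphism on $h_{-1/2}$. Cut $L$ into steps. By Lemma~\ref{lem:propagate} and \eqref{eq:MV}, there is a map $Y\otimes Y\to\Phi(L)$ whose values alternate between $\alpha\otimes\alpha$ and $\beta\otimes\alpha$. By Lemmas~\ref{lem:local} and~\ref{lem:hat}, we obtain a chain map
\begin{equation}\label{eq:square}
Y\otimes Y\to C(P(J))
\end{equation}
that is an isomorphism on $H_Z$.

For $J=3K$ this gives $2[Y]\le[P(3K)]=3[Y]$. Hence $[Y]\ge0$, and so $[Y]=0$. For general $J$, the map \eqref{eq:square} now shows that $\tau(P(J))\le0$, and that $[P(J)]\ge0$ if $\tau(P(J))=0$. The mirror pattern, which sends $J$ to $-P(-J)$, satisfies the same hypotheses and gives the opposite inequalities. Therefore $[P(J)]=0$.
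\end{proof}

\subsection{Winding number at least two}

\begin{prop}\label{prop:two}
Let $w\ge2$, and let $E$ be a knot with $\tau(E)>0$ and $b_1(E)\le-2$. Then $\tau(P(K))\ne w\tau(K)$ for $K=E$ or for $K=-E$.
\end{prop}

\begin{proof}
Suppose equality holds for both. The generator $x_0$ in column $0$ is a source of $\Gamma_E$. Let $\alpha\colon C(P(E))\to R\{w\tau(E)\}$ be the value at this cut. By Lemma~\ref{lem:local} it sends a $Z$-tower generator to $1$. Since $C(P(E))$ is reduced, $\alpha$ is not null mod $Z$.

On the other hand, $\alpha$ is the lower value of a map to $\Phi(S_{1/2})$. There is a morphism $S_g\to S_{g+1}$ that is the identity on the lower tail of $S_g$ and zero elsewhere, and it commutes with the lower end maps. So $\alpha$ is also the lower value of a map to $\Phi(S_{w-3/2})$. This contradicts Lemma~\ref{lem:ghosts}(2d) with $J=-E$.
\end{proof}

\section{Winding number one}\label{sec:one}

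In this section $w=1$, and $P$ satisfies the hypothesis of Theorem~\ref{thm:main}. By Lemma~\ref{lem:tau}, $\tau(P(K))=\tau(K)$ for all $K$. Lemma~\ref{lem:ghosts}(2) applies to the mirror of any knot from Corollary~\ref{cor:small} with $p\ge2$, and it gives:
\begin{equation}\label{eq:ghost}
\begin{aligned}
&\alpha+Z\beta\text{ is a ghost if $(\alpha,\beta)$ is admissible for }S_{-1/2},\\
&\beta+W\alpha\text{ is a ghost if $(\alpha,\beta)$ is admissible for }S_{1/2}.
\end{aligned}
\end{equation}

Let $Y_\cap$ and $Y_\cup$ be the complexes with two generators $x,y$, where $x$ has degree $h$, and with $\partial y=Wx$ and $\partial y=Zx$ respectively. We will prove the following two statements.
\begin{itemize}
\item[(S)] With $Y$ a shift of $R$, the pair $(Z,1)$ is admissible for $S_{-1/2}$, and the pair $(1,W)$ is admissible for $S_{1/2}$.
\item[(C)] The pair $(Zx^*,y^*)$ on $Y_\cap$ is admissible for the cap at height $h$, and the pair $(y^*,Wx^*)$ on $Y_\cup$ is admissible for the cup at height $h$.
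\end{itemize}
We first show that they suffice.

\subsection{Assembling a local map}

\begin{prop}\label{prop:assemble}
If \textup{(S)} and \textup{(C)} hold, then $[K]\le[P(K)]$ for every knot $K$.
\end{prop}

\begin{proof}
Let $C$ be the standard complex of $K$, and cut $\widehat\Gamma_K$ at every crossing. By Lemma~\ref{lem:extend}, no gap generator is adjacent to the turning points of both a cap and a cup. So every piece is a step in gap $\pm\frac12$, a cap, or a cup.

We prescribe values on $C$. On the chain of a $W$-arrow that starts at $x_i$, assign $W^kx_i^*$ to the cut at height $A(x_i)+k$. On the chain of a $Z$-arrow that starts at $x_i$, assign $Z^kx_i^*$ to the cut at height $A(x_i)-k$. Treat the two outer runs as a long $Z$-arrow from $x_0$ and a long $W$-arrow from $x_m$. These functionals are chain maps, since $k=0$ occurs only at sources. At a source the two rules agree. At a sink $x_j$ they are homotopic, by the homotopy $x_j^*$.

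The pairs on steps have the form $(Z\phi,\phi)$ or $(\phi,W\phi)$, so they are admissible by (S). Consider a cap at $x_j$, with incoming arrow $x_i\to W^ax_j$. The assignment
\[
x_j\mapsto x,\qquad x_i\mapsto W^{a-1}y,
\]
with all other generators sent to zero, is a chain map $C\to Y_\cap$. For $a=1$ this uses Lemma~\ref{lem:extend}. It pulls $(Zx^*,y^*)$ back to the prescribed pair $(Zx_j^*,W^{a-1}x_i^*)$, which is therefore admissible by (C). Cups are handled in the same way, with $W$ and $Z$ exchanged.

Gluing gives a map $C\to\Phi(\widehat\Gamma_K)$ with value $Zx_0^*$ at the cut between $c_1$ and $c_2$. By Lemmas~\ref{lem:local} and~\ref{lem:hat}, the resulting map $C\to C(P(K))$ is an isomorphism on $H_Z$. Since $\tau(P(K))=\tau(K)$, we conclude that $[K]\le[P(K)]$.
\end{proof}

\subsection{Discarding long arrows}

Let $\Pi$ be a step $S_{\pm1/2}$ with an end at height $h$, a cap or cup at height $h$, or a line $O_{h'}$ with $|h'-h|\le1$. Choose $D\geq1$, depending only on $P$, so that each such $\Phi(\Pi)$ is generated in degrees within $D$ of $h$.

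\begin{lem}\label{lem:truncate}
Let $Y_0$ and $Y$ be complexes, with $Y_0$ generated in degrees within $1$ of $h$. Let $j\colon Y_0\to Y$ be an $R$-linear map such that $j\partial+\partial j$ has image in $W^NY+Z^NY$, for some $N\ge D+2$. If $(\alpha,\beta)$ is a pair on $Y$ that is admissible for one of the pieces $\Pi$, then $(\alpha j,\beta j)$ is an admissible pair on $Y_0$.
\end{lem}

\begin{proof}
An element of $\Phi(\Pi)$ of degree greater than $h+D$ is a multiple of $Z$, so it is killed by $W$. Similarly, $Z$ kills all elements of degree less than $h-D$. Hence every $R$-linear map from $Y$ to $\Phi(\Pi)$ vanishes on the image of $j\partial+\partial j$. The same holds for maps to $\Phi(O_{h'})$ and to $R\{h'\}$. So precomposition with $j$ takes chain maps to chain maps and homotopies to homotopies.
\end{proof}

\subsection{Steps}

By Corollary~\ref{cor:small}, fix knots $E'$ and $E$ with $\tau=1$ such that
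\[
b_1(E')=-p',\qquad b_1(E)=b_1(3E)=-p,\qquad p'\ge D+2,\qquad p\ge p'+3 .
\]

\begin{prop}\label{prop:steps}
We have $[E']\le[P(E)]$, and \textup{(S)} holds.
\end{prop}

\begin{proof}
Let $Y=C(P(E))$. Cut $\Gamma_E$ at the source $x_0$ in column $0$, which has height $1$, and at the two neighboring crossings, which have heights $0$ and $2$. This gives values $\alpha_0,\alpha_1,\alpha_2$ on $Y$. The pair $(\alpha_0,\alpha_1)$ is admissible for $S_{-1/2}$, and $(\alpha_1,\alpha_2)$ is admissible for $S_{1/2}$. By Lemma~\ref{lem:local}, $\alpha_0$ and $\alpha_1$ are isomorphisms on $H_Z$. By \eqref{eq:ghost}, both $\alpha_0+Z\alpha_1$ and $\alpha_2+W\alpha_1$ are ghosts.

Let $C'$ be the standard complex of $E'$, and let $\chi=x_0^*\colon C'\to R\{1\}$. This is a chain map and an isomorphism on $H_Z$. The homotopy $Wx_1^*$ shows that $W^{p'+1}\chi\simeq0$. Choose an even integer $k$ with $p'+1\le k\le p-1$.

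Cut $\widehat\Gamma_{3E}$ at the source $x_0$, at all crossings of the run $c_1,\dots,c_n$, and at the first $k$ crossings above $x_0$ on the chain of its $W$-arrow. Apply Lemma~\ref{lem:propagate} with $\phi_0=\alpha_1$, once going down on the left with $t=Z$ and once going up on the right with $t=W$. Tensor the resulting maps with $\chi$. This gives maps from $Y\otimes Y\otimes C'$ into all the steps, with matching values. The value at the source is $\alpha_1\otimes\alpha_1\otimes\chi$. The value at the last cut on the right is $W^k\alpha_1\otimes\alpha_1\otimes\chi\simeq0$, so we may use the zero map on the remaining piece.

Gluing, and applying Lemmas~\ref{lem:local} and~\ref{lem:hat}, we obtain a map
\[
Y\otimes Y\otimes C'\to C(P(3E))
\]
that is an isomorphism on $H_Z$. Both sides have $\tau=3$. Therefore $2[Y]+[E']\le[P(3E)]=3[Y]$, which proves the first claim.

So there is a local map $C'\to Y$. The image of $x_0$ is a $Z$-tower generator $z$ with $\partial z\in W^{p'}Y$. We have $\alpha_0(z)=Z$ and $\alpha_1(z)=1$. Apply Lemma~\ref{lem:truncate} to the map $R\{1\}\to Y$ given by $z$. It shows that $(Z,1)$ is admissible for $S_{-1/2}$, and that $(1,\alpha_2(z))$ is admissible for $S_{1/2}$. By \eqref{eq:ghost}, $\alpha_2(z)+W$ is a ghost on the complex $R\{1\}$, so it is zero.
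\end{proof}

\subsection{Caps and cups}

\begin{prop}\label{prop:caps}
Statement \textup{(C)} holds.
\end{prop}

\begin{proof}
Let $N=D+2$ and $T=T_{N+2,N+3}$. The standard complex of this torus knot begins with $(1,-(N+1))$. Choose $s>\tau(T)$, and let $K=T\#s(-E)$. Then $\tau(K)<0$ and $[K]>[T]$. By the lexicographic order and Lemma~\ref{lem:extend}, the standard complex of $K$ begins with $(1,b_2)$ for some $b_2\le-(N+1)$. We proceed in three steps.

\smallskip
\emph{Step 1. The standard complex $Y_N=C(1,-N)$ satisfies $[Y_N]\le[P(K)]$.}

Write $v_0,v_1,v_2$ for the generators of $Y_N$, so that $\partial v_1=Wv_0+Z^Nv_2$, and give $v_0$ degree $\tau(K)$. Let $Y'=Y_N/\langle v_0\rangle$. Then $Y_N$ is the cone of $Wv_1^*\colon Y'\to R\{\tau(K)\}$.

Cut $\Gamma_K$ at the sink $x_0$ in column $0$, and let $\Gamma^-$ be the half that contains $x_1$. Cut $\Gamma^-$ further at the source $x_1$, and at the first $N$ crossings below $x_1$ on the chain of its $Z$-arrow. Assign to these cuts the values $v_1^*,Zv_1^*,\dots,Z^Nv_1^*$ on $Y'$. The last of these is null-homotopic. By (S), and using the zero map beyond the last cut, we get a map $Y'\to\Phi(\Gamma^-)$ with end value $Wv_1^*$.

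Passing to cones gives a map $Y_N\to\Phi(\Gamma_K)$ whose restriction to $v_0$ is the map $f$ of the cut at $x_0$. This cut lies on the descending run in gap $-\frac12$. By Lemma~\ref{lem:local} the map is an isomorphism on $H_Z$, which completes Step 1.

\smallskip
\emph{Step 2. Caps.}

By additivity, Step 1 and Proposition~\ref{prop:steps},
\[
[P(T)]=[P(K)]+s[P(E)]\ge[Y_N]+s[E'] .
\]
So there is a local map $Y_N\otimes(C')^{\otimes s}\to C(P(T))$. Let $x$ and $y$ be the images of $v_0\otimes x_0^{\otimes s}$ and $v_1\otimes x_0^{\otimes s}$. They have opposite parity, $x$ is a $Z$-tower generator, and
\begin{equation}\label{eq:approx}
\partial x\equiv0,\qquad\partial y\equiv Wx\pmod{(W^N,Z^N)} .
\end{equation}

The generator $x_0$ in column $0$ of $\Gamma_T$ is the turning point of a cap. Cut out this cap, and apply Lemma~\ref{lem:truncate} to the map $Y_\cap\to C(P(T))$ given by $x$ and $y$. We get an admissible pair $(\alpha,\beta)$ on $Y_\cap$. The left cut lies on the ascending run in gap $-\frac12$, so $\alpha(x)=Z$ by Lemma~\ref{lem:local}.

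Each of $\alpha$ and $\beta$ is a linear combination of $Zx^*$ and $y^*$, and is homogeneous for the parity of Remark~\ref{rem:parity}. In the cap
\[
l\ra3\kappa\la1x\la2\lambda\la3l'
\]
the tails $l$ and $l'$ have opposite parity, so $\alpha$ and $\beta$ do as well. Hence $\alpha=Zx^*$, and $\beta$ is either $y^*$ or $0$.

Suppose $\beta=0$. On $\widehat\Gamma_T$, use this map on the cap, the values $Z^kx^*$ along the run $c_1,\dots,c_n$, and zero on the rest. By (S) these glue. As before, we obtain a chain map $Y_\cap\to C(P(T))$ that takes $x$ to a $Z$-tower generator. Every $C(1,-N')$ maps onto $Y_\cap$ by killing its last generator. So $[P(T)]\ge[C(1,-N')]$ for all $N'$. This forces $b_1=1$ and $b_2>0$ for $P(T)$, contrary to Lemma~\ref{lem:extend}. Therefore $\beta=y^*$.

\smallskip
\emph{Step 3. Cups.}

By the symmetry of $C(P(T))$, there are elements $\bar x,\bar y$ of opposite parity that satisfy \eqref{eq:approx} with $W$ and $Z$ exchanged, where $\bar x$ is a $W$-tower generator. Cut out the cup of $\Gamma_T$ at $x_m$ in column $0$. Its right cut lies on the ascending run in gap $\frac12$, which computes $H_W$. Its two tails again have opposite parity. As in Step 2, we obtain an admissible pair on $Y_\cup$ that is either $(y^*,Wx^*)$ or $(0,Wx^*)$.

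In the second case, glue it to the values $W^kx^*$ along the run $c_1',\dots,c_n'$ of $\widehat\Gamma_T$, with zero on the rest. This gives a chain map $Y_\cup\to C(P(T))$ that takes $x$ to a $W$-tower generator. After applying the symmetry, we have the map that was ruled out in Step 2.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $w\ge0$. Lemma~\ref{lem:tau}, Corollary~\ref{cor:small} and Proposition~\ref{prop:two} show that $w\le1$. If $w=0$, apply Theorem~\ref{thm:zero} with $K=T_{2,3}$. If $w=1$, then Propositions~\ref{prop:assemble}, \ref{prop:steps} and~\ref{prop:caps} give $[K]\le[P(K)]$ for every knot $K$. Applied to $-K$, this reads $-[K]\le-[P(K)]$. Hence $[P(K)]=[K]$.
\end{proof}

\begin{rem}
The hypothesis that $P$ is unknotted enters only through the equivalence $\Phi(O_h)\simeq R\{wh\}$. For a general pattern the values at the cuts lie in $C(P(U))$, and our proofs of Lemmas~\ref{lem:propagate} and~\ref{lem:ghosts} do not control their components outside the standard summand. We do not know whether Theorem~\ref{thm:main} holds for all patterns.
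\end{rem}

\end{document}
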